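\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}

\title[Cooper instability at arbitrary coupling]{The Cooper instability for point-interacting fermions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin-$\frac12$ fermions with point interactions in two and three dimensions. We prove that the pair susceptibility diverges at least like $\ln(1/T)$ at low temperature $T$, at every positive density and for every scattering length. This includes the unitary Fermi gas. The bound is uniform in the volume and in the zero-range limit. As a consequence, a suitable integrable pair hopping of arbitrarily small strength $\eta$ leads to spontaneous breaking of the gauge symmetry for $T\leq e^{-C/\eta}$. The proof combines a Lee--Yang theorem with Galilean invariance.
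\end{abstract}


\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
The behavior of many particles with point interactions depends drastically on their statistics. For bosons in the plane, Frank and Seiringer \cite{FS} have determined the exponential rate at which the binding energy grows with the particle number. These systems collapse and have no thermodynamic limit. For spin-$\frac12$ fermions the Pauli principle prevents the collapse. After work on a single impurity \cite{CDFMT,MS}, stability for all particle numbers was recently proved in \cite{St}, together with the existence of the thermodynamic limit in three dimensions.

The main question about the resulting gas is whether its particles pair. It is believed to be superfluid at low temperature for all values of the interaction parameter, from weak attraction through the unitary gas to tightly bound dimers; see \cite{Z}. For weak attraction this belief rests on the Cooper instability \cite{C}, that is, on the logarithmic divergence of the pair susceptibility of the ideal gas. At intermediate coupling there is no small parameter. Mathematical results are available for the BCS functional \cite{FHNS,HHSS}, for weak interactions, either in perturbation theory \cite{FT} or above an exponentially small temperature \cite{DiR}, and for the half-filled Hubbard model at strong coupling \cite{Ne}. We are not aware of an earlier result on the pairing instability of the many-body problem with point interactions at intermediate coupling.

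We prove here that the Cooper instability is present at every coupling and every density.

\subsection{The model}
Let $d\in\{2,3\}$, and let $\T$ be the torus of side length $L\geq 1$ and volume $V=L^d$. On the fermionic Fock space over $L^2(\T)\otimes\C^2$ we write $c_\sigma(f)$ for the annihilation operators and put $\psi_\sigma(x)=c_\sigma(\delta_x)$. For a function $\omega$ of the momentum $k\in(2\pi/L)\Z^d$, let $\dG(\omega)=\dG_\uparrow(\omega)+\dG_\downarrow(\omega)$ be the second quantization of the Fourier multiplier $\omega$. The particle number is $N=\dG(1)$.

We introduce the point interaction through a regularization on a length scale $\eps>0$,
\begin{equation}\label{def:H}
H=\dG(h)-gD\,,\qquad h(k)=|k|^2+\eps^2|k|^4\,,\qquad D=\int_\T \psi_\uparrow^*\psi_\downarrow^*\psi_\downarrow\psi_\uparrow\,dx\,,
\end{equation}
with the renormalized coupling constant
\begin{equation}\label{def:g}
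\frac1g=\alpha+\frac1{(2\pi)^d}\int_{\R^d}\frac{dk}{2(h(k)+1)}\,,\qquad \alpha\in\R\,.
\end{equation}
We always take $\eps$ so small that $0<g<1$. As $\eps\to0$ and $L\to\infty$, the two-body ground state energy tends to $\mathfrak e_2=-2e^{-8\pi\alpha}$ for $d=2$. For $d=3$ the scattering length is given by $1/a=1-8\pi\alpha$, and $\mathfrak e_2=-2\max\{1/a,0\}^2$. The unitary gas corresponds to $1/a=0$.

Removing such a regularization is a standard way to obtain the TMS Hamiltonian used in \cite{FS}; see \cite{DFT,DR} for $d=2$. We do not study the convergence of $H$ as $\eps\to0$. Our bounds are uniform in $\eps$, and so they hold for every limit point of the pressure.

To probe pairing we use the smeared pair operators
\begin{equation}
\Delta_x=c_\downarrow(f_x)c_\uparrow(f_x)\,,\qquad f_x(y)=\frac1V\sum_k e^{-|k|^2/2}e^{ik(y-x)}\,,
\end{equation}
which are bounded uniformly in $L$. Let $X=\int_\T(\Delta_x+\Delta_x^*)\,dx$ and $K=H-\mu N$. The pressure at temperature $T>0$ in a pair field $j\in\R$ is
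\begin{equation}\label{def:p}
p(T,j)=\frac TV\ln\Tr e^{-(K-jX)/T}\,,
\end{equation}
and $p(0,j)=-V^{-1}\infspec(K-jX)$. We assume throughout that $\mu>\mathfrak e_2/2$, which is the condition for a positive density at $T=0$.

\subsection{Divergence of the pair susceptibility}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\alpha\in\R$ and $\mu>\mathfrak e_2/2$. There is a $c>0$, depending only on $d$, $\alpha$ and $\mu$, such that
\begin{equation}\label{eq:main}
p(T,j)-p(T,0)\geq c\,j^2\,\ln\frac1{|j|+T+\eps+L^{-1}}
\end{equation}
whenever $T\geq0$ and $|j|+T+\eps+L^{-1}\leq c$. In particular, for small $T>0$,
\begin{equation}
\liminf_{\eps\to0,\,L\to\infty}\ \partial_j^2p(T,0)\geq 2c\ln\frac1T\,.
\end{equation}
\end{theorem}

For the ideal gas, \eqref{eq:main} is the true order of magnitude. The theorem rules out, at any coupling, a ground state whose pair correlations are integrable over space and imaginary time. Integrable correlations are what one expects of an insulator, of a crystal of dimers, and of a Fermi liquid that is repulsive in the Cooper channel.

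The proof, given in Section~\ref{sec:main}, compares two effects of a small field $\lambda$ that couples to the current of the slow particles. First, by a Lee--Yang theorem, minus the ground state energy at \emph{complex} $\lambda$ has a harmonic majorant in a disc of radius $r/2$. The excess of this majorant at the center measures the increase of the pair susceptibility between the pair fields $\sqrt2r$ and $r$. Second, for real $\lambda$ the gas gains an energy of order $\lambda^2V$ by moving as a whole, and this changes the conserved total momentum. Such level crossings prevent a harmonic majorant from being tight. Hence every scale $r$ contributes a fixed amount to the susceptibility.

A Lee--Yang theorem in the pair field was proved for attractive Hubbard models by Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}. We need a version with complex one-body terms, which we prove in Section~\ref{sec:LY}. The use of boosts goes back to Bloch \cite{B}, and their relevance for the superfluid fraction was discussed by Leggett \cite{Le}. The new ingredient is the link between the two, Lemma~\ref{lem:cross} below.

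\subsection{Spontaneous symmetry breaking}
Theorem~\ref{thm:main} implies that the gas is, in a precise sense, at least on the boundary of the superfluid phase. For an even function $w\in L^1(\R^d)$, consider the pair hopping
\begin{equation}
W=\int_\T\int_{\R^d}w(z)\,\Delta_x^*\Delta_{x+z}\,dz\,dx\,,
\end{equation}
which conserves the particle number. Let $p_w$ be the pressure \eqref{def:p} with $K$ replaced by $K-W$.

\begin{theorem}\label{thm:2}
Let $d$, $\alpha$, $\mu$ be as in Theorem~\ref{thm:main} and let $0<\gamma<d$. There is a constant $C$ with the following property. For every $0<\eta\leq1$ there are constants $m,C_\eta>0$ and an even function $w\geq0$, with $\int w\leq\eta$ and $w(x)=O(|x|^{-d-\gamma})$, such that
\begin{equation}\label{eq:ssb}
p_w(T,j)-p_w(T,0)\geq m|j|-C_\eta L^{-\gamma}
\end{equation}
for all $j\in\R$, $L\geq C_\eta$ and $T,\eps\leq e^{-C/\eta}$.
\end{theorem}

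By convexity, the Gibbs states of $K-W-jX$ then satisfy
\begin{equation}
\liminf_{j\to0_+}\ \liminf_{L\to\infty}\ \langle\Delta_x\rangle\geq m/2\,,
\end{equation}
uniformly in $\eps$. The bound on the critical temperature has the form familiar from BCS theory, although the unperturbed system is strongly interacting. The proof is given in Section~\ref{sec:ssb}. It builds $w$ scale by scale, in the spirit of \cite{D,KP}.

We emphasize that we do not prove \eqref{eq:ssb} for $w=0$, which is expected to hold at $T=0$. Superfluidity of the unperturbed gas at intermediate coupling remains open. Our argument also applies to the ideal gas, and so it cannot give more than \eqref{eq:main} without further input.

In what follows, $c$ and $C$ denote positive constants that depend only on $d$, $\alpha$, $\mu$ and $\gamma$, and $\beta=1/T$.

\section{A Lee--Yang theorem}\label{sec:LY}

Let $\mathfrak h$ be the span of the plane waves with $|k|\leq\Lambda$. By the \emph{cutoff model} we mean the restriction of all quadratic forms to the finite-dimensional Fock space over $\mathfrak h\otimes\C^2$. This amounts to replacing $\delta_x$ and $f_x$ by their projections onto $\mathfrak h$, which are real functions. We identify $\mathfrak h$ with $\C^\ell$ by means of an orthonormal basis of real functions. The complex conjugate of the matrix of a real multiplier $\omega(k)$ is then the multiplier $\omega(-k)$.

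For complex $\ell\times\ell$ matrices $M,M',A,A'$, consider the quadratic operator
\begin{equation}
Q=\dG_\uparrow(M)+\dG_\downarrow(M')+\sum_{i,i'}\left(A_{ii'}\,c_{i\downarrow}c_{i'\uparrow}+A'_{ii'}\,c^*_{i\uparrow}c^*_{i'\downarrow}\right).
\end{equation}
We call $Q$ \emph{accretive} if
\begin{equation}\label{accr}
\begin{pmatrix}A+A^*&(M-\overline{M'})^*\\ M-\overline{M'}&A'+A'^*\end{pmatrix}\geq0\,.
\end{equation}
For $f\in\R^\ell$ let $\Delta(f)=c_\downarrow(f)c_\uparrow(f)$. Both $z\Delta(f)$ and $z\Delta(f)^*$ are accretive if $\re z\geq0$. We call an operator \emph{attractive} if it lies in the closed convex cone generated by the operators $\Delta(f)^*\Delta(f')$ with $f,f'\in\R^\ell$. In the cutoff model, $D$ is attractive, and so is $W$ if $w\geq0$.

\begin{lemma}\label{lem:LY}
Let $Q_1(\zeta),\dots,Q_n(\zeta)$ be accretive and holomorphic for $\zeta$ in a connected open subset of $\C$ or $\C^2$, and let $U_1,\dots,U_n$ be attractive. Then
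\begin{equation}\label{trace}
\Tr\, e^{Q_1(\zeta)+U_1}\cdots e^{Q_n(\zeta)+U_n}
\end{equation}
either has no zeros or vanishes identically.
\end{lemma}

The proof uses contraction semigroups, as in \cite{W}, and a variant of Asano's contraction \cite{A}.

\begin{proof}
The components of $\Psi=(c_\uparrow,c_\downarrow^*)$ satisfy the canonical anticommutation relations. Up to an additive constant, $Q=\Psi^*\mathcal Q\Psi$ with
\begin{equation}
\mathcal Q=\begin{pmatrix}M&A'\\ A&-M'^{\,t}\end{pmatrix}.
\end{equation}
The matrix in \eqref{accr} equals $J\mathcal Q+\mathcal Q^*J$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Differentiating $e^{t\mathcal Q^*}Je^{t\mathcal Q}$, we see that \eqref{accr} implies $e^{\mathcal Q^*}Je^{\mathcal Q}\geq J$. The inequality is strict for the operator $Q_0$ with $M=M'=0$ and $A=A'=\delta>0$. Hence a product $\mathcal U$ of $e^{\mathcal Q_0}$ and other such exponentials satisfies $\mathcal U^*J\mathcal U>J$, and does not have the eigenvalue $-1$. The trace of the corresponding product in Fock space is a non-zero multiple of $\det(1+\mathcal U)$, so it does not vanish.

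We claim that this remains true if factors $1+\tau\Delta(f)^*\Delta(f')$ with $\tau\geq0$ are inserted anywhere in the product. We argue by induction on their number. Replace one of them by
\begin{equation}
e^{z\Delta(f)^*}e^{z\Delta(f')}=1+z\left(\Delta(f)^*+\Delta(f')\right)+z^2\Delta(f)^*\Delta(f')\,.
\end{equation}
By the induction hypothesis, the resulting trace $t_0+t_1z+t_2z^2$ has no zeros with $\re z\geq0$. Thus $t_0\neq0$. If $t_2\neq0$, then $t_0/t_2$ is a product of two numbers with negative real part, and therefore does not lie in $(-\infty,0]$. In either case $t_0+\tau t_2\neq0$, which is the claim.

By the Trotter formula, and letting $\delta\to0$, \eqref{trace} is a locally uniform limit of traces of this kind. The lemma follows from Hurwitz's theorem.
\end{proof}

Lemma~\ref{lem:LY} shows that, for $w\geq0$, the function $\Tr e^{-\beta(K-W-jX)}$ has no zeros with $\re j>0$ in the cutoff model. It is of exponential type, and conjugation with $e^{i\pi N/2}$ shows that it is even in $j$. By Hadamard's theorem it is a constant multiple of $\prod_i(1+j^2/y_i^2)$ with real $y_i$. Consequently,
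\begin{equation}\label{concave}
p_w(T,j)\ \text{is even and convex in $j$, and concave in $j^2$.}
\end{equation}

\section{A priori bounds}\label{sec:apriori}

We need a stability bound for the regularized model; compare \cite{St} for the TMS Hamiltonian. It will be important that the dispersion relation need not be even.

\begin{lemma}\label{lem:stab}
For every positive function $\omega$ on $(2\pi/L)\Z^d$,
\begin{equation}\label{eq:stab}
D\leq\bigg(\frac1V\sum_k\frac1{2\omega(k)}\bigg)\,\dG(\omega)
\end{equation}
on vectors that involve only finitely many momenta.
\end{lemma}

\begin{proof}
We may assume that the factor in parentheses is finite, and denote it by $1/g_0$. We work in the cutoff model and consider
\begin{equation}
\widetilde H=\dG_\uparrow(\omega)+\dG_\downarrow(\overline\omega)-g_0D\,,\qquad \overline\omega(k)=\omega(-k)\,.
\end{equation}
For two particles of opposite spin and total momentum $P$, the form $D$ equals $V^{-1}|\sum_k\phi(k,P-k)|^2$. Since
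\begin{equation}
\frac1V\sum_k\frac1{\omega(k)+\omega(k-P)}\leq\frac1V\sum_k\frac1{2\omega(k)}\,,
\end{equation}
the Cauchy--Schwarz inequality gives $\widetilde H\geq0$ on such states.

Let $\Omega$ be the vacuum and $Y=\sum_ic_{i\downarrow}c_{i\uparrow}$. For $t>0$,
\begin{equation}
F(z)=\langle\Omega|e^{zY}e^{-t\widetilde H}e^{zY^*}|\Omega\rangle=\lim_{s\to\infty}\Tr\,e^{-sN}e^{zY}e^{-t\widetilde H}e^{zY^*}
\end{equation}
is an even polynomial with $F(0)=1$. By Lemma~\ref{lem:LY} and Hurwitz's theorem it has no zeros with $\re z>0$. Hence $F(z)=\prod_i(1+a_iz^2)$ with $a_i>0$, and
\begin{equation}\label{F1}
\ln F(1)\leq\sum_ia_i=\langle Y^*\Omega|e^{-t\widetilde H}|Y^*\Omega\rangle\leq\|Y^*\Omega\|^2=\ell\,.
\end{equation}

To pass to all states we use auxiliary signs \cite{H}; this is a form of reflection positivity in spin space \cite{Li}. The integrand of $D$ is a trigonometric polynomial in $x$, so $D$ is a finite sum of operators $\Delta(f)^*\Delta(f)$ with real $f$. Write the Fock space as the tensor product of the Fock spaces of the two spins, and let $\Gamma(G)=\bigoplus_nG^{\wedge n}$. Then
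\begin{equation}
1+\tau\Delta(f)^*\Delta(f)=\frac12\sum_\pm\Gamma(1\pm\sqrt\tau ff^t)\otimes\Gamma(1\pm\sqrt\tau ff^t)\,.
\end{equation}
The Trotter formula thus yields random matrices $G_n$, which are products of factors $e^{-t\omega/n}$ and $1\pm\sqrt\tau ff^t$, such that
\begin{align}
e^{-t\widetilde H}&=\lim_{n\to\infty}\mathbb E\,\Gamma(G_n)\otimes\Gamma(\overline{G_n})\,,\\
e^{-t(\dG(\omega)-g_0D)}&=\lim_{n\to\infty}\mathbb E\,\Gamma(G_n)\otimes\Gamma(G_n)\,.
\end{align}
In the occupation number basis $e^{Y^*}\Omega=\sum_I\pm\, e_I\otimes e_I$, with a sign that depends only on $|I|$. The first identity therefore gives $F(1)=\lim_n\mathbb E\|\Gamma(G_n)\|_{\rm HS}^2$. The second identity and \eqref{F1} now imply $\|e^{-t(\dG(\omega)-g_0D)}\|\leq e^\ell$ for all $t>0$. This proves \eqref{eq:stab}.
\end{proof}

Since $\sum_k(h(k)+1)^{-1}<\infty$, Lemma~\ref{lem:stab} shows that $gD\leq\frac12\dG(h)+C_{\eps,L}N$. By the Pauli principle, $N$ is infinitesimally form bounded with respect to $\dG(h)$. Hence $K$ is self-adjoint with compact resolvent, and the vectors involving finitely many momenta are a form core. In particular, the ground state energies and pressures of the cutoff model converge to those of the full model as $\Lambda\to\infty$. Property \eqref{concave} persists in this limit, and also at $T=0$.

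\begin{lemma}\label{lem:apriori}
If $\eps+L^{-1}$ is small enough, then
\begin{align}
K+CV&\geq c\left(N+g^2D+\dG(|k|^{1/2}+\eps^2|k|^2)\right),\label{ap1}\\
K+CV&\geq\pm c\,\eps^{3/2}\,\dG(|k|^2k_1)\,.\label{ap2}
\end{align}
Moreover, $\langle N\rangle\geq cV$ in every ground state of $K$.
\end{lemma}

\begin{proof}
For $\nu>0$ let $I(\nu)=V^{-1}\sum_k(2(h+\nu))^{-1}$. The second derivatives of $(h+\nu)^{-1}$ are bounded by $C_\nu(1+|k|)^{-4}$, so this Riemann sum differs from the integral by $O(L^{-2})$, uniformly in $\eps$. As $\eps+L^{-1}\to0$ we therefore have
\begin{equation}\label{Inu}
\frac1g-I(\nu)\to\alpha+\frac1{8\pi}\begin{cases}\ln\nu&\text{if}\ d=2\,,\\ \sqrt\nu-1&\text{if}\ d=3\,.\end{cases}
\end{equation}
Fix $\nu>1+|\mu|$ so large that the limit exceeds $2$. Suppose that a function $q$ satisfies
\begin{equation}\label{qcond}
|q|\leq\frac{h+\nu}2\,,\qquad\frac1V\sum_k\left(\frac q{(h+\nu)^2}+\frac{2q^2}{(h+\nu)^3}\right)\leq2\,.
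\end{equation}
Then $V^{-1}\sum_k(2(h+\nu-q))^{-1}\leq I(\nu)+1\leq1/g-1$, and Lemma~\ref{lem:stab} with $\omega=h+\nu-q$ gives
\begin{equation}\label{Hq}
H+\nu N\geq\dG(q)+g^2D\,.
\end{equation}

Since $2(h+\nu)\geq(1+|k|^2)(1+\eps^2|k|^2)$, the function $q=c(|k|^{1/2}+\eps^2|k|^2)$ satisfies \eqref{qcond} for small $c$. So does $q=\pm c\,\eps^{3/2}|k|^2k_1$. Indeed, the term linear in $q$ now vanishes by oddness. Moreover $|q|\leq c\,\eps^{1/2}h$, so the quadratic term is at most $4c^2\eps I(\nu)\leq Cc^2$.

By the Pauli principle, $\dG(\frac c2|k|^{1/2}-\mu-\nu-1)\geq-CV$. With \eqref{Hq} for the first choice of $q$, this gives $K+CV\geq\frac12(H+\nu N)+N$. Another application of \eqref{Hq} yields \eqref{ap1} and \eqref{ap2}.

Since $K\geq-(\mu+\nu)N$, the last assertion follows once we show that $\infspec K\leq-cV$. For $\mu>0$ it suffices to fill all modes with $h(k)<\mu$. For $\mathfrak e_2/2<\mu\leq0$, pick $-\mu<\nu'<-\mathfrak e_2/2$, so that $gI(\nu')\geq1$ by \eqref{Inu}. For small $t>0$, consider the BCS state with pair amplitudes $s_k=t/(2(h(k)+\nu'))$. Its occupation numbers $n_k\leq1/2$ solve $n_k(1-n_k)=s_k^2$, so $n_k\leq s_k^2+4s_k^4$. In this state
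\begin{equation}
\frac{\langle K\rangle}V\leq\frac2V\sum_k(h-\mu)(s_k^2+4s_k^4)-gt^2I(\nu')^2\leq-\frac{2(\mu+\nu')}V\sum_ks_k^2+Ct^4\,,
\end{equation}
which is at most $-c$ for a suitable fixed $t$.
\end{proof}

By \eqref{ap1} and the min-max principle, $0\leq p(T,0)\leq C$ for $T\leq2$. Since $p$ is convex in $T$, it follows that
\begin{equation}\label{thermal}
p(T,0)\leq p(0,0)+CT\qquad\text{for}\ T\leq1\,.
\end{equation}

\section{Lower bound on the pair susceptibility}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $b$ be a real, odd function with $|b(k)|\leq e^{-|k|^2}$, to be chosen in Step 3. Put $B=\dG(b)$, so that $\|B\|\leq CV$. For real $j$ and $\lambda$ let
\begin{equation}
E(j,\lambda)=\infspec(K-jX-\lambda B)\,.
\end{equation}
Both $K$ and $B$ commute with $N$ and with the momentum $P_1=\dG(k_1)$. By reflection symmetry, $K$ has a ground state in the spectral subspace
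\begin{equation}
\mathcal S=\{N=N_0,\ P_1\leq0\}
\end{equation}
for some $N_0$, and $N_0\geq cV$ by Lemma~\ref{lem:apriori}. We denote by $E_{\mathcal S}(\lambda)$ the lowest eigenvalue of $K-\lambda B$ in $\mathcal S$. Thus $E_{\mathcal S}(0)=E(0,0)$.

\subsection{Step 1. A harmonic majorant}
We work in the cutoff model and set
\begin{equation}
Z(j,\lambda)=\Tr e^{-\beta(K-jX-\lambda B)}\,,\qquad j,\lambda\in\C\,.
\end{equation}

\begin{lemma}\label{lem:three}
$Z(j,\lambda)\neq0$ if $|\re j|>|\lambda|$. For $r>0$ and $|\lambda|\leq r/2$,
\begin{equation}\label{three}
|Z(0,\lambda)|\,|Z(\sqrt2\,r,\lambda)|\leq|Z(r,\lambda)|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\int_\T f_xf_x^t\,dx$ is the multiplier $e^{-|k|^2}$. The quadratic part of the exponent thus has $A=A'=\beta je^{-|k|^2}$ and $M=M'=\beta(\mu-h+\lambda b)$. Since $b$ is odd, $M-\overline{M'}=2\beta(\re\lambda)b$. Hence \eqref{accr} holds in the connected set $\{\re j>|\lambda|\}$. As $Z$ is positive for real arguments and even in $j$, the first claim follows from Lemma~\ref{lem:LY}.

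Fix $|\lambda|\leq r/2$ and write the zeros of $Z(\,\cdot\,,\lambda)$ as $\pm i\,r\,y_n$. Then $|\im y_n|\leq1/2$. As a function of $j^2$, $Z$ has order at most $1/2$, so Hadamard's theorem gives
\begin{equation}
Z(j,\lambda)=Z(r,\lambda)\prod_n\frac{j^2/r^2+y_n^2}{1+y_n^2}\,.
\end{equation}
Therefore
\begin{equation}
\frac{Z(0,\lambda)Z(\sqrt2\,r,\lambda)}{Z(r,\lambda)^2}=\prod_n\left(1-\frac1{(1+y_n^2)^2}\right).
\end{equation}
For $y=\xi+i\theta$ with $|\theta|\leq1/2$,
\begin{equation}
\re\,(1+y^2)^2=(1-\theta^2)^2+(2-6\theta^2)\xi^2+\xi^4\geq\frac9{16}\,.
\end{equation}
Since $|1-1/\zeta|\leq1$ for $\re\zeta\geq1/2$, every factor has modulus at most $1$.
\end{proof}

We now let $\beta\to\infty$. The functions $\beta^{-1}\ln|Z(r,\lambda)|$ and $\beta^{-1}\ln|Z(\sqrt2r,\lambda)|$ are harmonic for $|\lambda|<r$. They are bounded from above uniformly in $\beta\geq1$, and they converge at $\lambda=0$. By Harnack's inequality, along a sequence $\beta\to\infty$,
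\begin{equation}
\Phi(\lambda)=\lim\beta^{-1}\left(2\ln|Z(r,\lambda)|-\ln|Z(\sqrt2\,r,\lambda)|\right)
\end{equation}
exists and is harmonic for $|\lambda|<r$, with
\begin{equation}\label{Phi0}
\Phi(0)=-2E(r,0)+E(\sqrt2\,r,0)\,.
\end{equation}

Let $u(\lambda)$ be the largest real part of an eigenvalue of $\lambda B-K$. If distinct eigenvalues have distinct real parts, then $\beta^{-1}\ln|Z(0,\lambda)|\to u(\lambda)$. This is the case for a dense set of $\lambda$. Indeed, the eigenvalues are locally holomorphic outside a finite set, so otherwise two of them would differ by a constant $it$, with $t\in\R\setminus\{0\}$, on an open set. The resultant of the characteristic polynomials of $\lambda B-K$ and $\lambda B-K+it$ would then vanish identically in $\lambda$. This is impossible for real $\lambda$, where all eigenvalues are real. Since $u$ is continuous, \eqref{three} implies
\begin{equation}\label{major}
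u(\lambda)\leq\Phi(\lambda)\qquad\text{for}\ |\lambda|\leq r/2\,.
\end{equation}

\subsection{Step 2. Level crossings imply pairing}
We next show that the majorant cannot be tight if the ground state leaves the subspace $\mathcal S$.

\begin{lemma}\label{lem:cross}
There is a universal constant $\kappa>0$ such that, for all $r>0$,
\begin{equation}\label{cross}
E_{\mathcal S}(0)-2E(r,0)+E(\sqrt2\,r,0)\geq\kappa\min_{r/8\leq\lambda\leq r/4}\left(E_{\mathcal S}(\lambda)-E(0,\lambda)\right).
\end{equation}
\end{lemma}

\begin{proof}
All energies converge as $\Lambda\to\infty$, and they are Lipschitz in $\lambda$ uniformly in $\Lambda$. It is therefore enough to prove \eqref{cross} in the cutoff model for large $\Lambda$.

Let $u_{\mathcal S}(\lambda)\leq u(\lambda)$ be the largest real part of an eigenvalue of $\lambda B-K$ in the invariant subspace $\mathcal S$. It is the logarithm of the spectral radius of the holomorphic matrix function $e^{\lambda B-K}|_{\mathcal S}$, and hence continuous and subharmonic \cite[Thm.~6.4.2]{R}. By \eqref{major}, $\Phi-u_{\mathcal S}$ is a non-negative superharmonic function in the disc $|\lambda|\leq r/2$. By \eqref{Phi0}, its value at the origin is the left side of \eqref{cross}. For real $\lambda$ it is at least
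\begin{equation}
u(\lambda)-u_{\mathcal S}(\lambda)=E_{\mathcal S}(\lambda)-E(0,\lambda)\,.
\end{equation}
The minimum principle in the disc slit along $[r/8,r/4]$ now gives \eqref{cross}. The constant $\kappa$ is the harmonic measure of the slit seen from the origin, which does not depend on $r$.
\end{proof}

\subsection{Step 3. Boosting the gas}
From now on we work without cutoff. We shall show that, for a suitable $b$ and a constant $C_1\geq1$,
\begin{equation}\label{gain}
E_{\mathcal S}(\lambda)-E(0,\lambda)\geq c\lambda^2V\qquad\text{if}\quad C_1(\eps^{1/2}+L^{-1})\leq\lambda\leq1\,.
\end{equation}

Consider a normalized ground state of $K-\lambda B$ in $\mathcal S$. Since $E_{\mathcal S}(0)\leq0$, it satisfies $\langle K\rangle\leq2\|B\|\leq CV$. Lemma~\ref{lem:apriori} then gives
\begin{equation}\label{moments}
\left\langle\dG(1+|k|^{1/2}+\eps^2|k|^2)\right\rangle\leq CV\,,\qquad\left|\left\langle\dG(\eps^2|k|^2k_1)\right\rangle\right|\leq C\eps^{1/2}V\,,
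\end{equation}
with constants independent of $b$.

Let $\vartheta\in C_c^\infty(\R^d)$ be real, radial and equal to $1$ on the unit ball. For $k_0>0$ we have $\partial_1(k_1\vartheta(k/k_0))\geq1-C|k/k_0|^{1/2}$. Because of \eqref{moments} and $N_0\geq cV$, we can fix $k_0$, independently of $\eps$, $L$ and $\lambda$, such that the second quantization of the right side has expectation at least $N_0/2$. We take $b(k)=b_0k_1\vartheta(k/k_0)$, with $b_0>0$ so small that $|b|\leq e^{-|k|^2}$. Then
\begin{equation}\label{bprime}
\langle\dG(\partial_1b)\rangle\geq cV\,.
\end{equation}

Now shift the momenta of all particles by $ve_1$, where $v\in(2\pi/L)\Z$ and $0<v\leq1$. This is a multiplication by a phase in configuration space, so it leaves $D$ and $N$ invariant. We have
\begin{align}
h(k+ve_1)-h(k)&\leq2vk_1+4v\eps^2|k|^2k_1+Cv^2(1+\eps^2|k|^2)\,,\\
b(k+ve_1)-b(k)&\geq v\,\partial_1b(k)-Cv^2\,.
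\end{align}
We use the boosted state as a trial state for $E(0,\lambda)$. Since $\langle P_1\rangle\leq0$, \eqref{moments} and \eqref{bprime} yield
\begin{equation}
E(0,\lambda)\leq E_{\mathcal S}(\lambda)+V\left(C\eps^{1/2}v+Cv^2-c\lambda v\right).
\end{equation}
Let $c'$ be a small constant. If $C_1$ is large enough, there is an admissible $v$ with $c'\lambda\leq v\leq2c'\lambda$, and the first two terms in parentheses add up to at most $c\lambda v/2$. This proves \eqref{gain}.

\subsection{Step 4. Summation over scales}
For $j>0$ let
\begin{equation}
\chi_T(j)=\frac{p(T,j)-p(T,0)}{j^2}\,.
\end{equation}
By \eqref{concave}, this function is non-negative and non-increasing. Since $E_{\mathcal S}(0)=E(0,0)$, the left side of \eqref{cross} equals $2Vr^2(\chi_0(r)-\chi_0(\sqrt2r))$. Lemma~\ref{lem:cross} and \eqref{gain} thus show that
\begin{equation}\label{scale}
\chi_0(r)\geq\chi_0(\sqrt2\,r)+c\qquad\text{if}\quad8C_1(\eps^{1/2}+L^{-1})\leq r\leq1\,.
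\end{equation}
By iteration, $\chi_0(r)\geq c\ln(1/r)$ in this range.

Finally, let $s=|j|+T+\eps+L^{-1}$ be small and put $r=16C_1\sqrt s$. Then $r$ lies in the range \eqref{scale}, and $r\geq|j|$ and $r^2\geq T$. Using $p(T,r)\geq p(0,r)$ and \eqref{thermal}, we obtain for $j\neq0$
\begin{equation}
\chi_T(|j|)\geq\chi_T(r)\geq\chi_0(r)-\frac{CT}{r^2}\geq c\ln\frac1s-C\,.
\end{equation}
For small $s$ the last term can be absorbed, and Theorem~\ref{thm:main} follows. \qed

\section{Symmetry breaking}\label{sec:ssb}

We prove Theorem~\ref{thm:2} in the cutoff model and for $0<T\leq1$, with constants independent of $\Lambda$ and $T$. The theorem then follows by letting $\Lambda\to\infty$ and, for the ground state, $T\to0$.

\subsection{Step 1. Fluctuations of the pair field}
Let $w\geq0$ be even with $\int w\leq1$. Let $\langle\,\cdot\,\rangle$ be the Gibbs state of $K'=K-W-jX$, where $0<j\leq1+\sup_x\|\Delta_x\|$. For a function $\phi:\T\to\C$ with $|\phi|\leq1$, put $X_\phi=\int_\T(\phi(x)\Delta_x+\overline{\phi(x)}\Delta_x^*)\,dx$.

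\begin{lemma}\label{lem:var}
If $\eps+L^{-1}$ is small enough, then $\langle X_\phi^2\rangle-\langle X_\phi\rangle^2\leq CV/j$.
\end{lemma}

\begin{proof}
Let $F(z)=T\ln\Tr e^{-\beta(K'-zX_\phi)}$. The Falk--Bruch inequality \cite[Thm.~3.1]{DLS}, together with $t\coth t\leq1+t$, gives
\begin{equation}\label{FB}
\langle X_\phi^2\rangle-\langle X_\phi\rangle^2\leq TF''(0)+\frac12\sqrt{F''(0)\,\langle[X_\phi,[K',X_\phi]]\rangle}\,.
\end{equation}
For $|z|<j$, the functions $j+z\phi$ and $j+z\overline\phi$ have positive real part. Hence $F$ is holomorphic in this disc by Lemma~\ref{lem:LY}. Since $|\Tr e^G|\leq\Tr e^{(G+G^*)/2}$ for any matrix $G$, we have $\re F(z)\leq F(0)+CVj$ there. Carath\'eodory's bound on the Taylor coefficients gives $F''(0)\leq CV/j$. It remains to show that the expectation of the double commutator in \eqref{FB} is at most $CV$.

The commutator of $X_\phi$ with a field $c^\#(f)$ is a field $c^\#(f')$, where $f'=\int\zeta(y)f_y\,dy$ and $|\zeta(y)|\leq|\langle f_y,f\rangle|$. If $\|f\|_2\leq C$, or if $f$ is the projection of $\delta_x$, then $\|\zeta\|_2\leq C$ and hence $\|f'\|_2+\|f'\|_\infty\leq C$. Also $\|(h-\mu)f_x\|_2\leq C$. By the Leibniz rule, the double commutators with $\dG(h-\mu)$, $W$ and $jX$ are therefore bounded in norm by $CV$.

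The double commutator with the integrand of $D$ is a sum of $16$ monomials. Each contains at most three of the original fields $\psi^\#_\sigma(x)$, in their original order. The remaining fields are bounded and have bounded anticommutators with $\psi^\#_\sigma(x)$. We move the original creation operators to the left and the original annihilation operators to the right, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}
g\,|\langle[X_\phi,[D,X_\phi]]\rangle|\leq C\langle g^2D+N+V\rangle\leq C\langle K+CV\rangle\,,
\end{equation}
where the last step is \eqref{ap1}. Finally, the Gibbs variational principle gives $\langle K'\rangle\leq V(p_w(2T,j)-2p_w(T,j))\leq CV$, and $\|K-K'\|\leq CV$.
\end{proof}

\subsection{Step 2. Adding one scale}
Fix an even Schwartz function $w_1\geq0$ with $\int w_1=1$ such that $\widehat w_1(q)=\int w_1(x)e^{-iqx}dx$ is non-negative and supported in the unit ball. For $1\leq R\leq L$ let $w_R(x)=R^{-d}w_1(x/R)$. The corresponding pair hopping is
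\begin{equation}\label{WR}
W_R=\frac1V\sum_q\widehat w_1(Rq)\,\widehat\Delta_q^*\widehat\Delta_q\,,\qquad\widehat\Delta_q=\int_\T e^{-iqx}\Delta_x\,dx\,.
\end{equation}
We suppress the temperature in the notation. For $\theta>0$ with $\theta+\int w\leq1$, define
\begin{equation}\label{ptilde}
\widetilde p(j)=\max_{y\in\R}\left(p_w(y)-\frac{(y-j)^2}\theta\right).
\end{equation}
We claim that, for $0<j\leq1$,
\begin{equation}\label{kac}
\widetilde p(j)\leq p_{w+\theta w_R}(j)\leq\widetilde p(j)+\frac{C\theta}{jR^d}\,.
\end{equation}

The lower bound follows from the operator inequalities
\begin{equation}
\theta W_R\geq\frac\theta V\,\widehat\Delta_0^*\widehat\Delta_0\geq(y-j)X-V\frac{(y-j)^2}\theta\,.
\end{equation}
For the upper bound let $P(t,y)=p_{w+tw_R}(y)$. The Gibbs state is translation invariant and real. Hence $\langle\widehat\Delta_q\rangle=0$ for $q\neq0$, and $\langle\widehat\Delta_0\rangle=\frac V2\partial_yP$. The sum \eqref{WR} has at most $CV/R^d$ terms. Applying Lemma~\ref{lem:var} to the real and imaginary parts of each $\widehat\Delta_q$, we find
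\begin{equation}
\partial_tP\leq\frac14(\partial_yP)^2+\frac C{yR^d}\,.
\end{equation}
Let $y(t)$ solve $\dot y=\frac12\partial_yP(\theta-t,y)$ with $y(0)=j$. Since $0\leq\dot y\leq\sup_x\|\Delta_x\|$, it stays in the range covered by Lemma~\ref{lem:var}, and
\begin{equation}
\frac d{dt}P(\theta-t,y(t))\geq\dot y^2-\frac C{jR^d}\,.
\end{equation}
We integrate over $[0,\theta]$ and use $\int_0^\theta\dot y^2\,dt\geq(y(\theta)-j)^2/\theta$. This proves \eqref{kac}.

Suppose now that $p_w'(j_*)\geq2j_*/\theta$ for some $j_*>0$. For $j>0$, a maximizer $y$ in \eqref{ptilde} is positive and satisfies
\begin{equation}
\frac{p_w'(y)}y=\frac{2(y-j)}{\theta y}<\frac2\theta\leq\frac{p_w'(j_*)}{j_*}\,.
\end{equation}
By \eqref{concave}, $p_w'(y)/y$ is non-increasing, and therefore $y>j_*$. Replacing $y$ by $y+j'-j$ in \eqref{ptilde} and using convexity, we get $\widetilde p(j')\geq\widetilde p(j)+p_w'(j_*)(j'-j)$ for $j'>j>0$. We apply \eqref{kac} at $j$ and at $j/2$ and use convexity once more. The result is
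\begin{equation}\label{step}
p_{w+\theta w_R}'(j)\geq p_w'(j_*)-\frac{C\theta}{j^2R^d}\qquad\text{for}\ 0<j\leq1\,.
\end{equation}

\subsection{Step 3. Iteration}
Let $j_0>0$ be small and $T,\eps,L^{-1}\leq j_0$. By Theorem~\ref{thm:main} and convexity, the pressure without pair hopping satisfies, for large $\Lambda$,
\begin{equation}
p'(j_0)\geq2m\,,\qquad m=c\,j_0\ln\frac1{4j_0}\,.
\end{equation}
For $n\geq0$ define
\begin{equation}
j_n=2^{-\gamma n}j_0\,,\qquad\theta_n=\frac{2j_n}m\,,\qquad R_n=2^nR_0\,,\qquad w=\sum_{n\geq0}\theta_nw_{R_n}\,.
\end{equation}
Then $w(x)=O(|x|^{-d-\gamma})$ and $\int w\leq C/\ln(1/(4j_0))$. We choose $j_0=e^{-C'/\eta}$, with $C'$ so large that $\int w\leq\eta$. This is the point where the divergence of the susceptibility is used.

Let $p_n$ be the pressure with pair hopping $\sum_{i<n}\theta_iw_{R_i}$. If $R_n\leq L$ and $p_n'(j_n)\geq m=2j_n/\theta_n$, then \eqref{step} gives
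\begin{equation}
p_{n+1}'(j_{n+1})\geq p_n'(j_n)-\frac{C\,2^{(\gamma-d)n}}{m\,j_0R_0^d}\,.
\end{equation}
Since $\gamma<d$, we can choose $R_0\geq1/j_0$ so large that the error terms sum to at most $m$. Let $L\geq R_0$, and let $n$ be the first index with $R_n>L$. By induction $p_n'(j_n)\geq m$, and hence, by convexity and evenness,
\begin{equation}
p_n(j)-p_n(0)\geq m(|j|-j_n)\qquad\text{for all}\ j\in\R\,.
\end{equation}
Moreover, $|p_w-p_n|\leq C\sum_{i\geq n}\theta_i$. Both this sum and $j_n$ are at most $C_\eta L^{-\gamma}$. This proves \eqref{eq:ssb}, and with it Theorem~\ref{thm:2}. \qed

\begin{thebibliography}{99}
\bibitem{A} T. Asano, {\it Theorems on the partition functions of the Heisenberg ferromagnets}, J. Phys. Soc. Japan {\bf 29}, 350--359 (1970).
\bibitem{B} D. Bohm, {\it Note on a theorem of Bloch concerning possible causes of superconductivity}, Phys. Rev. {\bf 75}, 502--504 (1949).
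\bibitem{C} L.N. Cooper, {\it Bound electron pairs in a degenerate Fermi gas}, Phys. Rev. {\bf 104}, 1189--1190 (1956).
\bibitem{CDFMT} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, A. Teta, {\it Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. {\bf 24}, 1250017 (2012).
\bibitem{DFT} G. Dell'Antonio, R. Figari, A. Teta, {\it Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. Henri Poincar\'e {\bf 60}, 253--290 (1994).
\bibitem{DR} J. Dimock, S.G. Rajeev, {\it Multi-particle Schr\"odinger operators with point interactions in the plane}, J. Phys. A {\bf 37}, 9157 (2004).
\bibitem{DiR} M. Disertori, V. Rivasseau, {\it Interacting Fermi liquid in two dimensions at finite temperature, I and II}, Commun. Math. Phys. {\bf 215}, 251--290 and 291--341 (2000).
\bibitem{D} F.J. Dyson, {\it Existence of a phase-transition in a one-dimensional Ising ferromagnet}, Commun. Math. Phys. {\bf 12}, 91--107 (1969).
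\bibitem{DLS} F.J. Dyson, E.H. Lieb, B. Simon, {\it Phase transitions in quantum spin systems with isotropic and nonisotropic interactions}, J. Stat. Phys. {\bf 18}, 335--383 (1978).
\bibitem{FT} J. Feldman, E. Trubowitz, {\it The flow of an electron-phonon system to the superconducting state}, Helv. Phys. Acta {\bf 64}, 213--357 (1991).
\bibitem{FHNS} R.L. Frank, C. Hainzl, S. Naboko, R. Seiringer, {\it The critical temperature for the BCS equation at weak coupling}, J. Geom. Anal. {\bf 17}, 559--567 (2007).
\bibitem{FS} R.L. Frank, R. Seiringer, {\it Large particle number asymptotics for point-interacting bosons in the plane}, preprint arXiv:2611.06669.
\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer, J.P. Solovej, {\it The BCS functional for general pair interactions}, Commun. Math. Phys. {\bf 281}, 349--367 (2008).
\bibitem{H} J.E. Hirsch, {\it Discrete Hubbard--Stratonovich transformation for fermion lattice models}, Phys. Rev. B {\bf 28}, 4059--4061 (1983).
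\bibitem{KP} H. Kunz, C.-E. Pfister, {\it First order phase transition in the plane rotator ferromagnetic model in two dimensions}, Commun. Math. Phys. {\bf 46}, 245--251 (1976).
\bibitem{Le} A.J. Leggett, {\it On the superfluid fraction of an arbitrary many-body system at $T=0$}, J. Stat. Phys. {\bf 93}, 927--941 (1998).
\bibitem{Li} E.H. Lieb, {\it Two theorems on the Hubbard model}, Phys. Rev. Lett. {\bf 62}, 1201--1204 (1989).
\bibitem{MS} T. Moser, R. Seiringer, {\it Stability of a fermionic $N+1$ particle system with point interactions}, Commun. Math. Phys. {\bf 356}, 329--355 (2017).
\bibitem{R} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press (1995).
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, {\it Lee--Yang theorem for fermions}, preprint arXiv:2609.23942.
\bibitem{W} Z.-C. Wei, {\it Semigroup approach to the sign problem in quantum Monte Carlo simulations}, Phys. Rev. B {\bf 110}, 075146 (2024).
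\bibitem{Z} W. Zwerger (ed.), {\it The BCS--BEC Crossover and the Unitary Fermi Gas}, Lecture Notes in Physics {\bf 836}, Springer (2012).
\bibitem{Ne} {\it N\'eel order at strong coupling in the half-filled Hubbard model}, preprint arXiv:2612.23527.
\bibitem{St} {\it Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, preprint arXiv:2612.22150.
\end{thebibliography}

\end{document}
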